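\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\bV}{\overline{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp lifespan of weakly compressible and fast rotating inviscid fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler equations with Coriolis force in $\R^3$, with Mach and Rossby numbers equal to $\eps$. For $s>3$, the shortest lifespan among data of size $M$ in $H^s$ is exactly of order $\eps^{-1}M^{-2}$. In $W^{k,p}$, with $4/3<p<2$ and $k\geqslant9$, it is exactly of order $\eps^{-1/(p-1)}M^{-p/(p-1)}$. For $5/2<s\leqslant3$ we obtain a lifespan longer than $\eps^{-1/2}$, and we show that trapped inertial waves obstruct the usual Lipschitz bound when $s<3$. We also prove that some fixed smooth, compactly supported data blow up for every small $\eps$. Thus rotation does not give global existence for small data.
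\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\tag{CRE$_\eps$}\label{CRE}
\left\{\begin{aligned}
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\frac1{\eps^2}\nabla P(\rho)+\frac1\eps\,e_3\wedge(\rho u)=0,\\
&\partial_t\rho+\dive(\rho u)=0,
\end{aligned}\right.
\end{equation}
in $\R^3$, where $P(\rho)=A\rho^\gamma$, $A>0$ and $\gamma>1$. It describes an inviscid gas whose Mach and Rossby numbers have the same small value $\eps$. The two large terms generate acoustic and inertial waves, whose dispersion delays the formation of singularities. Our aim is to determine the length of this delay.

\subsection{The symmetric system}
Let $\bg=(\gamma-1)/2$ and define $b$ by $\bg(1+\eps b)=\sqrt{P'(\rho)}$. As in \cite{NS}, the unknown $U=(u,b)$ solves
\begin{equation}\label{eq:U}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\eps^{-1}e_3\wedge u+\bg(\eps^{-1}+b)\nabla b=0,\\
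&\partial_tb+u\cdot\nabla b+\bg(\eps^{-1}+b)\dive u=0,\qquad U|_{t=0}=U_0=(u_0,b_0).
\end{aligned}\right.
\end{equation}
We use the classical theory of symmetric hyperbolic systems (see \cite{Majda} and \cite[Chapter 4]{BCD}). For $U_0\in H^s$, $s>5/2$, there is a unique maximal solution $U\in C([0,T^\star_\eps);H^s)$, and
\begin{equation}\label{eq:energy}
\norm{U(t)}_{H^s}\leqslant C\norm{U_0}_{H^s}\exp\Big(C\int_0^t\norm{\nabla U}_{L^\infty}\Big),
\end{equation}
with $C$ independent of $\eps$. If $T^\star_\eps=T^\star_\eps(U_0)$ is finite, the integral diverges as $t\to T^\star_\eps$. For a space $X$ of data, we consider the shortest lifespan
\[
\mathcal T_\eps(X,M)=\inf\{T^\star_\eps(U_0):\norm{U_0}_X\leqslant M\}.
\]

\subsection{Brief account of known results}
For incompressible rotating fluids, long-time existence through dispersion was proved by A.~Dutrifoy \cite{Dut} and by Y.~Koh, S.~Lee and R.~Takada \cite{KLT}. Small localized data even give global solutions. This was shown by Y.~Guo, B.~Pausader and K.~Widmayer \cite{GPW} in the axisymmetric case, and by X.~Ren and G.~Tian \cite{RT} in general.

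For \eqref{eq:U}, V.-S.~Ngo and S.~Scrobogna \cite{NS} proved that $T_\eps^\star\gtrsim\eps^{-\alpha}$ for some small $\alpha>0$. Their data belong to
\[
Y_{s,s_0,p}=H^{s+s_0}\cap L^2_hL^p_v\cap L^p_hL^2_v,\qquad s>\tfrac52,\quad s_0>0,\quad 1<p<2,
\]
where $h$ and $v$ refer to the variables $x_h=(x_1,x_2)$ and $x_3$. P.~Mu \cite{Mu} obtained $\alpha=1/7$ for data in $H^4$. To our knowledge, the best result is that of H.~Ko, B.~Pausader, R.~Takada and K.~Widmayer \cite{KPTW}, who allow independent Mach and Rossby numbers. Using the optimal linear decay rate $t^{-1}$ (see also \cite{FW}), they prove in the present regime that $\mathcal T_\eps(H^s,M)\gtrsim\eps^{-\alpha}M^{-1-\alpha}$ for
\begin{equation}\label{eq:KPTW}
0<\alpha<1\quad\text{if } s>\tfrac72,\qquad 0<\alpha<\frac{2s-5}{9-2s}\quad\text{if }\tfrac52<s<\tfrac72 .
\end{equation}
They also ask whether small data give global solutions when both parameters equal one \cite[Remark 1.2]{KPTW}.

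Without rotation, blow-up for small data goes back to T.~Sideris \cite{Sid}; see \cite{Ram} for two dimensions. The sharp exponential upper bound for the lifespan is due to Z.~Jin and Y.~Zhou \cite{JZ} and to N.-A.~Lai and N.~M.~Schiavone \cite{LS}.

\subsection{Main results and structure of the paper}
Our main theorem gives matching upper and lower bounds.

\begin{theorem}\label{th:main}
Assume that either $p=2$ and $X=H^s(\R^3)$ with $s>3$, or $4/3<p<2$ and $X=W^{k,p}(\R^3)$ with an integer $k\geqslant9$. There are $c,C,\delta_0>0$, depending only on $X$ and $\gamma$, such that, whenever $0<\eps M\leqslant\delta_0$,
\[
c\,\eps^{-\frac1{p-1}}M^{-\frac p{p-1}}\leqslant\mathcal T_\eps(X,M)\leqslant C\,\eps^{-\frac1{p-1}}M^{-\frac p{p-1}}.
\]
In particular, $\mathcal T_\eps(H^s,M)\simeq\eps^{-1}M^{-2}$ for all $s>3$. The upper bound is realized by data in $C_c^\infty$.
\end{theorem}

For the remaining indices $5/2<s\leqslant3$, we set
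\begin{equation}\label{eq:exponents}
\nu=\frac{6-2s}3,\quad m=\min\Big\{1-\nu,\frac1\nu-3\Big\},\quad
\alpha_-(s)=\frac{2+m-2\nu}{2+m+2\nu},\quad \alpha_+(s)=\frac{6s-9}{15-2s},
\end{equation}
with $m=1$ if $\nu=0$. Then $\frac12<\alpha_-(s)\leqslant\alpha_+(s)\leqslant1$. The two exponents coincide for $s\geqslant\frac{3\sqrt3}2=2.598\ldots$, and they equal $1$ at $s=3$.

\begin{theorem}\label{th:rough}
Let $5/2<s\leqslant3$, $\alpha>0$ and $T=\eps^{-\alpha}M^{-1-\alpha}$. Let $\eps M$ be small enough in terms of $s$, $\alpha$ and $\gamma$.
\begin{enumerate}
\item If $\alpha<\alpha_-(s)$ and $\norm{U_0}_{H^s}\leqslant M$, then $T_\eps^\star>T$ and $\int_0^T\norm{\nabla U}_{L^\infty}dt\leqslant1$.
\item If $\alpha>\alpha_+(s)$, there is a datum with $\norm{U_0}_{H^s}\leqslant M$ such that
\[
\int_0^{\min\{T,T^\star_\eps\}}\norm{\nabla U}_{L^\infty}dt\geqslant c\,|\log(\eps M)|,\qquad c=c(s,\alpha,\gamma)>0.
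\]
\end{enumerate}
\end{theorem}

The data which realize these upper bounds depend on $\eps$. A fixed datum can blow up as well.

\begin{theorem}\label{th:blowup}
Let $U_0\in C_c^\infty(\R^3)$ satisfy $\int e^{kx_3}(b_0+u_0\cdot e_3)\,dx>0$ for some $k>0$. Then there is $C>0$ such that $T^\star_\eps(U_0)\leqslant e^{C/\eps}$ for all small $\eps$.
\end{theorem}

\begin{rem}\mbox{}
\begin{enumerate}
\item Compared with \eqref{eq:KPTW}, Theorem \ref{th:main} reaches the endpoint $\alpha=1$, proves it optimal, and needs half a derivative less. For $s\leqslant3$ the exponent in \eqref{eq:KPTW} is below $1/3$ and tends to $0$ as $s\to5/2$, while $\alpha_-(s)>1/2$.
\item In the theorem of \cite{NS} one can take $\alpha=1$ when $s+s_0>3$, without the anisotropic assumptions. The example of Section \ref{se:plane} shows that no $\alpha>1/(p-1)$ is possible in $Y_{s,s_0,p}$.
\item After the scaling \eqref{eq:scaling}, Theorem \ref{th:blowup} answers the question of \cite{KPTW} in the negative.
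\item Theorem \ref{th:rough}(2) is not a blow-up result. It limits every method that bounds $\nabla U$ in $L^1_tL^\infty_x$, but we do not determine the true lifespan for $s\leqslant3$. The case $p\leqslant4/3$ also remains open. For the data of Theorem \ref{th:blowup}, our bounds are $\eps^{-\alpha}\lesssim T_\eps^\star\leqslant e^{C/\eps}$ for every $\alpha<3$.
\end{enumerate}
\end{rem}

A direct proof of the lower bound in Theorem \ref{th:main} would require an $L^2_tL^\infty_x$ Strichartz estimate, which already fails for the wave equation \cite{MS}. We use instead all the $L^q_tL^r_x$ estimates with $r<\infty$, whose constants grow like $\sqrt r$, and we take $r\simeq\log\lambda$ in the energy estimate at frequency $\lambda$. This costs a little regularity but no logarithm of the time. The argument adapts ideas of V.~Yudovich \cite{Yud} and of H.~Bahouri and J.-Y.~Chemin \cite{BC94}. We also use the frequency-dependent splitting of time from \cite{BC99,Tat} and, for rough data, wave packets in the manner of \cite{Smi,Tat}. Both blow-up results rest on the fact that the Coriolis force does not act on vertical motion.

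Section \ref{se:prelim} fixes the notation and states two auxiliary estimates. Section \ref{se:linear} contains the linear analysis. The lower bounds are proved in Section \ref{se:nonlinear} and the upper bounds in Section \ref{se:upper}. The bilinear estimates are proved in the appendix.

\section{Preliminaries}\label{se:prelim}

\subsection{Scaling}
We remove $\eps$ by setting
\begin{equation}\label{eq:scaling}
V(t,x)=(v,\theta)(t,x)=\frac\eps{\bg}\,U(\eps t,\bg x).
\end{equation}
Let $L_0V=(\nabla\theta,\dive v)$, $JV=(e_3\wedge v,0)$ and $L=L_0+J$. Then \eqref{eq:U} becomes
\begin{equation}\label{eq:V}
\partial_tV+LV+\cA(V)V=0,\qquad \cA(V)=v\cdot\nabla+\bg\,\theta L_0 .
\end{equation}
The lifespan of $V$ is $T^\star=T_\eps^\star/\eps$, the $L^1_tL^\infty_x$ norm of the gradient is unchanged, and data of size $M$ become data of size $\delta\simeq\eps M$. So the time in Theorem \ref{th:main} becomes $\delta^{-p'}$, where $p'$ is the conjugate exponent. The time in Theorem \ref{th:rough} becomes $\delta^{-1-\alpha}$; there, constant factors are absorbed by changing $\alpha$ slightly. From now on we work with \eqref{eq:V}.

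\subsection{Dyadic decomposition}
We write $\norm{\cdot}_r$ for the $L^r(\R^3)$ norm and $L^q_TX$ for $L^q([0,T];X)$. Let $0\leqslant\chi\leqslant1$ be a smooth radial function, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $\lambda\in2^{\mathbb Z}$, let $\dot P_\lambda=\chi(D/\lambda)-\chi(2D/\lambda)$. Let $P_1=\chi(D)$, let $P_\lambda=\dot P_\lambda$ for $\lambda\geqslant2$, and write $f_\lambda=P_\lambda f$. A function is \emph{localized at frequency $\lambda\geqslant1$} if its spectrum lies in the support of the symbol of $P_\lambda$. We use Bernstein's inequalities freely, as well as the Littlewood--Paley inequalities \cite[Chapter 2]{BCD}
\begin{equation}\label{eq:LP}
\norm f_r^2\leqslant C_r\sum_{\lambda}\norm{\dot P_\lambda f}_r^2\quad(2\leqslant r<\infty),\qquad
\sum_\lambda\norm{\dot P_\lambda f}_p^2\leqslant C_p\norm f_p^2\quad(1<p\leqslant2).
\end{equation}

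\subsection{Auxiliary estimates}
For a fixed integer $n\geqslant1$, let
\[
S^q_\lambda(f)=\sum_{\mu\geqslant1}\min\{1,\mu/\lambda\}^n\norm{f_\mu}_q .
\]

\begin{lemma}\label{le:bilinear}
Let $Q=\psi(D/\lambda)P_\lambda$, where $\psi$ is matrix-valued and ranges over a bounded subset of $C^\infty$. Let $4\leqslant r\leqslant\infty$ and $\frac1q+\frac1r=\frac12$. For scalar $a$, uniformly in $\lambda$ and $r$,
\begin{gather}
\norm{[a,Q]\partial_jf}_2\lesssim\sum_{\mu\geqslant\lambda/8}\big(\norm{\nabla a}_r\norm{f_\mu}_q+\norm{\nabla f}_r\norm{a_\mu}_q\big),\label{eq:bil1}\\
\norm{[a,Q]\partial_jf}_2+\norm{Q(f\partial_ja)}_2\lesssim\norm{\nabla a}_{W^{n,r}}S^q_\lambda(f).\label{eq:bil2}
\end{gather}
\end{lemma}

The proof is in the appendix. The second estimate is the usual energy inequality in a cone.

\begin{lemma}\label{le:cone}
Let $B_t=B(x_0,R-c_0t)$, and let $V$ and $\bV=(\overline v,\overline\theta)$ be $C^1$. Assume that $V$ solves \eqref{eq:V} and that $\bV$ solves it with a right-hand side $E$. Assume also that $|\overline v|+|1+\bg\overline\theta|\leqslant c_0$, and that $V(0)=\bV(0)$ on $B_0$. Then
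\[
\norm{(V-\bV)(t)}_{L^2(B_t)}\leqslant\norm E_{L^1_tL^2}\exp\Big(C\int_0^t\big(\norm{\nabla V}_\infty+\norm{\nabla\bV}_\infty\big)\Big).
\]
\end{lemma}

\begin{proof}
The difference $Z=V-\bV$ solves $\partial_tZ+LZ+\cA(\bV)Z=-\cA(Z)V-E$. Multiply by $Z$ and integrate over $B_t$. The flux matrix of $L+\cA(\bV)$ in any unit direction is symmetric and has norm at most $c_0$, so the boundary term has the good sign. Gronwall's lemma concludes the proof.
\end{proof}

Taking $\bV=0$ shows that supports spread with speed at most one.

\section{Strichartz-type estimates for the linear waves}\label{se:linear}

We have $L=iH(D)$ with $H(\xi)$ Hermitian. As computed in \cite{NS,KPTW}, the eigenvalues of $H(\xi)$ are $\pm\Sigma$ (acoustic waves) and $\pm\Omega$ (inertial waves), where
\[
\Sigma=\tfrac12(d_++d_-),\qquad\Omega=\tfrac12(d_+-d_-),\qquad d_\pm=|\xi\pm e_3|.
\]
Note that $|\Omega|\leqslant1\leqslant\Sigma$, $\Sigma\Omega=\xi_3$ and $\Sigma^2-\Omega^2=d_+d_-$. We denote by $\Pi_\Lambda$ the orthogonal projector associated with the eigenvalue $\Lambda$, and also the corresponding Fourier multiplier. This section proves the following two theorems. The dependence on $r$ in \eqref{eq:str2} is essential for us, so we include a short proof of the known decay rate $t^{-1}$.

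\begin{theorem}\label{th:str}
Let $4/3<p\leqslant2$, $4\leqslant r<\infty$ and $\frac1q+\frac1r=\frac1{p'}$. If $f$ is localized at frequency $\lambda\geqslant1$ and $\tau>0$, then
\begin{align}
\norm{e^{-tL}f}_{L^q([\tau,\infty);L^r)}&\leqslant C_r\,\tau^{1-\frac2p}\lambda^{\frac3p}\norm f_p,\label{eq:str1}\\
\norm{\nabla e^{-tL}f}_{L^q([\tau,\infty);L^r)}&\leqslant C\sqrt r\,\tau^{1-\frac2p}\lambda^{1+\frac3p}\norm f_p,\label{eq:str2}
\end{align}
with $C$ independent of $r$. For $p=2$ the time interval can be replaced by $\R$, and if $\lambda\geqslant8$,
\begin{equation}\label{eq:str3}
\norm{e^{-tL}\Pi_{\pm\Sigma}f}_{L^q(\R;L^r)}\leqslant C_r\lambda\norm f_2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:drift}
Let $0<\kappa<1$ and $T\geqslant2$, and let $I$ be an interval of length at most $T$. Let $v\in L^1(I;C^\kappa)$ be a bounded real vector field. If $\phi$ is localized at frequency $\lambda\geqslant8$ and $\partial_t\phi\pm i\Omega(D)\phi+v\cdot\nabla\phi=g$, then, on $I$,
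\[
\norm\phi_{L^2L^\infty}\lesssim\sqrt{\log T}\,\lambda^{\frac32}\big(1+T^{\frac\kappa2}\lambda^{1-\kappa}\norm v_{L^1C^\kappa}\big)^{\frac1{2+\kappa}}\big(\norm\phi_{L^\infty L^2}+\norm g_{L^1L^2}\big).
\]
\end{theorem}

Both rest on the next lemma. For $w=0$ it is a classical stationary phase estimate.

\begin{lemma}\label{le:packets}
Let $\omega$ and $\psi$ range over a bounded subset of $C_c^\infty(\R^3)$, with $\omega$ real. Assume that at each point of $\supp\psi$ some $2\times2$ minor of $\nabla^2\omega$ has modulus at least $c>0$. Let $\tau\geqslant1$ and $|I|\leqslant\tau$, and let $w$ be a bounded real vector field such that
\[
\tau^{j/2}\norm{\nabla^jw(t)}_\infty\leqslant C_jd(t)\quad(j\geqslant1),\qquad\int_Id(t)\,dt\leqslant1 .
\]
Then the unitary propagator $S(t,t')$ of $\partial_t+i\omega(D)+w\cdot\nabla+\frac12\dive w$ satisfies, uniformly in $\tau$,
\[
\norm{S(t,t')\psi(D)f}_\infty\lesssim(1+|t-t'|)^{-1}\norm f_1,\qquad t,t'\in I.
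\]
\end{lemma}

\begin{proof}
It suffices to treat a Dirac mass $f$. By translation we place it at the origin and take $t'=0$. Fix the final time $t_1$ and let $\ell=\max\{1,|t_1|^{1/2}\}\leqslant\sqrt\tau$. A partition of unity at scale $1/\ell$ in frequency gives
\[
\psi(D)f=\sum_{\xi_0}\ell^{-3}e^{i\xi_0\cdot x}g_{\xi_0}(x/\ell).
\]
Here $\xi_0\in\ell^{-1}\mathbb Z^3$ lies within $C/\ell$ of $\supp\psi$, and the $g_{\xi_0}$ are bounded in the Schwartz class. Write the evolution of one term as $\ell^{-3}e^{i\xi_0\cdot x+i\Phi(t)}g\big(t,(x-X(t))/\ell\big)$, where
\[
\dot X=\nabla\omega(\xi_0)+w(t,X),\qquad\dot\Phi=-\omega(\xi_0)-\xi_0\cdot w(t,X),\qquad X(0)=0,\quad\Phi(0)=0.
\]
Then $g(t,z)$ solves
\[
\partial_tg+i\omega_1(D)g+i(\xi_0\cdot\beta)g+\ell^{-1}\big(\beta\cdot\nabla+\tfrac12\dive\beta\big)g=0,
\]
with $\omega_1(\zeta)=\omega(\xi_0+\zeta/\ell)-\omega(\xi_0)-\nabla\omega(\xi_0)\cdot\zeta/\ell$ and $\beta(t,z)=w(t,X+\ell z)-w(t,X)$. The spatial operator is skew-adjoint, and
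\[
|\nabla\omega_1|\lesssim\ell^{-2}|\zeta|,\quad|\nabla^{j+1}\omega_1|\lesssim\ell^{-2},\quad|\beta|\lesssim d(t)|z|,\quad|\nabla^j\beta|\lesssim d(t)\qquad(j\geqslant1).
\]
Let $N_k=\sum_{|a|+|b|\leqslant k}\norm{z^a\partial^bg}_2$. Commuting the equation with $z^a\partial^b$ gives $|\dot N_k|\lesssim(\ell^{-2}+d)N_k$. Hence $g(t_1)$ is bounded in the Schwartz class.

Let $\dot Y=w(t,Y)$ and $Y(0)=0$. Since $\int_I\norm{\nabla w}_\infty\lesssim1/\ell$, Gronwall's lemma gives $|X-Y|\lesssim\ell^2$ up to time $t_1$. It follows that $X(t_1)=Y(t_1)+t_1\nabla\omega(\xi_0)+O(\ell)$.

If $\ell$ is bounded, the lemma is now clear. If $\ell$ is large, summing the packets gives
\[
|S(t_1,0)\psi(D)f(x)|\lesssim\int_{\mathcal N}\Big(1+\ell\Big|\nabla\omega(\xi)-\frac{x-Y(t_1)}{t_1}\Big|\Big)^{-3}d\xi,
\]
where $\mathcal N$ is a small neighbourhood of $\supp\psi$. Cover $\mathcal N$ by a bounded number of balls, on each of which two components of $\nabla\omega$ and one component of $\xi$ form uniformly regular coordinates. In these coordinates the integral is $O(\ell^{-2})$.
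\end{proof}

\begin{lemma}\label{le:decay}
For all $\lambda\in2^{\mathbb Z}$,
\[
\norm{e^{-tL}\dot P_\lambda f}_\infty\lesssim(1+\lambda)^3|t|^{-1}\norm f_1 .
\]
For $\lambda\geqslant8$, the operators $e^{-tL}\Pi_{\pm\Sigma}\dot P_\lambda$ obey the same bound with $\lambda^2$ in place of $(1+\lambda)^3$. The symbol of $\dot P_\lambda$ may be replaced by $\psi(\xi/\lambda)$ for any $\psi\in C_c^\infty(\mathcal C)$, where $\mathcal C=\{\frac14<|\zeta|<4\}$.

Moreover, for $\lambda\geqslant8$, the functions $\Pi_\Lambda(\lambda\,\cdot)$ and $\Omega(\lambda\,\cdot)$ are bounded in $C^\infty(\mathcal C)$, and $\Omega(\lambda\,\cdot)$ satisfies the condition on minors of Lemma \ref{le:packets} uniformly.
\end{lemma}

\begin{proof}
\emph{The projectors.} For $\Lambda=\pm\Sigma$ let $\Lambda'=\Omega$, and for $\Lambda=\pm\Omega$ let $\Lambda'=\Sigma$. Then
\[
\Pi_\Lambda=\frac{(H+\Lambda)(H^2-\Lambda'^2)}{2\Lambda(\Lambda^2-\Lambda'^2)},\qquad\Lambda^2-\Lambda'^2=\pm d_+d_- .
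\]
We use three kinds of coordinates, with $\zeta\in\mathcal C$:
\begin{itemize}
\item $\xi$ itself, away from $\pm e_3$;
\item $(\ell,\zeta)$, where $\xi=\pm e_3+\ell\zeta$ and $\ell\geqslant0$ is small;
\item $(\hbar,\zeta)$, where $\xi=\zeta/\hbar$ and $0\leqslant\hbar\leqslant\frac18$. Here we multiply numerator and denominator by $\hbar^3$.
\end{itemize}
In each case the numerator is smooth. The denominator is a smooth nonvanishing function times one of the monomials $1$, $\xi_3$, $\ell$, $\hbar\zeta_3$. Since $|\Pi_\Lambda|\leqslant1$, the numerator vanishes wherever the monomial does, and is therefore a smooth multiple of it. So $\Pi_\Lambda$ is smooth in all these coordinates.

\emph{The Hessians.} With $n_\pm=(\xi\pm e_3)/d_\pm$, we have $\nabla^2d_\pm=(I-n_\pm\otimes n_\pm)/d_\pm$. If $\xi_h\neq0$, the restrictions of these two forms to the plane spanned by $\xi$ and $e_3$ are squares of independent linear forms. So $\nabla^2\Sigma$ and $\nabla^2\Omega$ are nondegenerate on that plane. If $\xi_h=0$, they equal $\frac12(d_+^{-1}\pm d_-^{-1})\operatorname{diag}(1,1,0)$. Thus both have rank at least two outside $\{0,\pm e_3\}$.

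Near the exceptional points and at infinity, we have in $C^\infty(\mathcal C)$
\begin{align*}
&\Sigma(\ell\zeta)=1+\tfrac12\ell^2\big(|\zeta_h|^2+o(1)\big),\quad\Omega(\ell\zeta)=\ell\zeta_3-\tfrac12\ell^3\big(\zeta_3|\zeta_h|^2+o(1)\big)&&(\ell\to0),\\
&\tfrac12(d_+\pm d_-)(e_3+\ell\zeta)=1+\tfrac12\ell\big(\zeta_3\pm|\zeta|+o(1)\big)&&(\ell\to0),\\
&\Sigma(\ell\zeta)=\ell\big(|\zeta|+o(1)\big),\quad\Omega(\ell\zeta)=\zeta_3/|\zeta|+o(1)&&(\ell\to\infty),
\end{align*}
and symmetrically near $-e_3$. All the limit phases have Hessians of rank at least two on $\mathcal C$. This is clear for $|\zeta_h|^2$ and $|\zeta|$. For $\frac12\zeta_3|\zeta_h|^2$ and $\zeta_3/|\zeta|$, the determinants in the plane spanned by $\zeta$ and $e_3$ are $-|\zeta_h|^2$ and $-|\zeta_h|^2/|\zeta|^6$, and on the axis the horizontal block is invertible.

\emph{Conclusion.} Consider a frequency piece of size $\ell$ on which the phase is an affine function plus $K\omega(\zeta)$, with $\omega$ as in Lemma \ref{le:packets}. That lemma, with $w=0$, bounds the kernel by $C\ell^3/(K|t|)$. For small $\lambda$ we have $\ell=\lambda$ and $K\in\{\lambda^2,\lambda^3\}$. For $\lambda\geqslant8$ we have $\ell=\lambda$, with $K=\lambda$ for $\Sigma$ and $K=1$ for $\Omega$. For the finitely many other $\lambda$, we decompose dyadically around $\pm e_3$. There $K=\ell$, and the bounds $\ell^2/|t|$ are summable.
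\end{proof}

\begin{proof}[Proof of Theorem \ref{th:str}]
Let $2<r_1<\infty$ and $\frac1{q_1}+\frac1{r_1}=\frac12$. By Lemma \ref{le:decay} and interpolation, $e^{-tL}\dot P_\lambda^2$ maps $L^{r_1'}$ to $L^{r_1}$ with norm $\lesssim((1+\lambda)^3/|t|)^{2/q_1}$. Convolution with $|t|^{-2/q_1}$ maps $L^{q_1'}(\R)$ to $L^{q_1}(\R)$ with norm $\lesssim(1-2/q_1)^{-1}=r_1/2$, by the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. The $TT^*$ argument gives
\[
\norm{e^{-tL}\dot P_\lambda f}_{L^{q_1}(\R;L^{r_1})}\leqslant C\sqrt{r_1}\,(1+\lambda)^{3/2}\norm f_2,
\]
and it gives \eqref{eq:str3} in the same way.

Take $r_1=2r/p'$ and interpolate with the bound $C(1+\lambda)^3/\tau$ from $L^1$ to $L^\infty([\tau,\infty);L^\infty)$, giving the latter the weight $\frac2p-1$. Using a slightly larger cut-off, we obtain
\[
\norm{e^{-tL}\dot P_\lambda f}_{L^q([\tau,\infty);L^r)}\leqslant C\sqrt r\,\tau^{1-\frac2p}(1+\lambda)^{\frac3p}\norm{\dot P_\lambda f}_p .
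\]
Summing with \eqref{eq:LP} and Minkowski's inequality proves \eqref{eq:str1}. For \eqref{eq:str2}, the gradient provides a factor $\lambda$ on each block, so the low frequencies are summed by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:drift}]
After the dilation $x\mapsto\lambda x$, the spectrum of $\phi$ lies in $\{\frac12\leqslant|\xi|\leqslant2\}$. The phase becomes $\omega=\pm\Omega(\lambda\,\cdot)$, which we cut off inside $\mathcal C$, and the field becomes $\widetilde v=\lambda v(t,\cdot/\lambda)$. Its H\"older seminorm is $[\widetilde v]_\kappa=\lambda^{1-\kappa}[v]_\kappa$. Let
\[
N=\Big(1+T^{\kappa/2}\int_I[\widetilde v]_\kappa\,dt\Big)^{\frac2{2+\kappa}},\qquad\tau=\frac TN,\qquad d(t)=\tau^{\kappa/2}[\widetilde v(t)]_\kappa .
\]
We must prove the estimate with the constant $\sqrt{N\log T}$. If $\tau<1$, Bernstein's inequality suffices. Otherwise, since $\int_Id\leqslant N$, we can split $I$ into $O(N)$ intervals of length at most $\tau$, on each of which $\int d\leqslant1$.

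Let $w$ be the mollification of $\widetilde v$ at the spatial scale $\sqrt\tau$. On each interval it satisfies the assumptions of Lemma \ref{le:packets}, and $\norm{w-\widetilde v}_\infty+\norm{\dive w}_\infty\lesssim d$. Therefore
\[
\norm{(\partial_t+i\omega(D)+w\cdot\nabla+\tfrac12\dive w)\phi}_2\lesssim\norm g_2+d\norm\phi_2 .
\]
Choose a real $\psi\in C_c^\infty(\mathcal C)$ with $\psi(D)\phi=\phi$. By Lemma \ref{le:packets}, Young's inequality and $TT^*$, the operator $\psi(D)S(t,t')$ maps $L^2$ to $L^2_tL^\infty$ on each interval, with norm $\lesssim\sqrt{\log T}$. We apply Duhamel's formula and sum the squares over the intervals.
\end{proof}

\begin{rem}
Let $\partial_tW+LW=F$ and $N\geqslant1$. Split $[0,T]$ into $\lceil N\rceil$ intervals on which $\norm F_{L^1L^2}$ takes the same value, and apply Duhamel's formula on each. In this way any of our estimates of the form $\norm{e^{-tL}f}_{L^q_TY}\leqslant K\norm f_2$ yields, for $W$ localized like $f$,
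\begin{equation}\label{eq:split}
\norm W_{L^q_TY}\lesssim KN^{1/q}\big(\norm W_{L^\infty_TL^2}+N^{-1}\norm F_{L^1_TL^2}\big).
\end{equation}
\end{rem}

\section{The nonlinear problem}\label{se:nonlinear}

Both lower bounds in Theorem \ref{th:main} follow from the next proposition. We fix $3<\sigma<s$, an integer $n>s$, and $4<r_0<\infty$ such that $\sigma_1:=\sigma(1-4/r_0)>3$.

\begin{prop}\label{pr:main}
There are $\eta,C>0$ with the following property. Let $V_0\in H^s$ and $T>0$. Let $\bV\in C(\R;H^s)$ solve $\partial_t\bV+L\bV=0$, and set $E=\cA(\bV)\bV$. Assume that
\begin{gather}
\norm{V_0-\bV(0)}_{H^s}+\norm E_{L^1_TH^s}\leqslant\delta_1:=\eta T^{-1/2},\label{eq:hyp1}\\
\norm\bV_{L^{r_0'}_TL^{r_0}}\leqslant\eta,\qquad\norm{\nabla\bV}_{L^{r'}_TW^{n,r}}\leqslant\eta\sqrt r\quad\text{for }4\leqslant r<\infty.\label{eq:hyp2}
\end{gather}
Then $T^\star>T$ and $\norm{V-\bV}_{L^\infty_TH^\sigma}\leqslant C\delta_1$.
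\end{prop}

\subsection{Proof of Proposition \ref{pr:main}}
In this proof $\frac1q+\frac1r=\frac1{q_0}+\frac1{r_0}=\frac12$. The difference $W=V-\bV$ satisfies
\begin{equation}\label{eq:W}
\partial_tW_\lambda+LW_\lambda+\cA(V)W_\lambda=R_\lambda:=[\cA(V),P_\lambda]W-P_\lambda\big(\cA(W)\bV\big)-E_\lambda .
\end{equation}
We apply \eqref{eq:bil1} to $[\cA(W),P_\lambda]W$, and \eqref{eq:bil2} to the terms containing both $W$ and $\bV$. Uniformly in $4\leqslant r\leqslant\infty$, this gives
\begin{equation}\label{eq:R}
\norm{R_\lambda}_2\leqslant Cg_r\,S^q_\lambda(W)+\norm{E_\lambda}_2,\qquad g_r(t):=\norm{\nabla W}_r+\norm{\nabla\bV}_{W^{n,r}}.
\end{equation}
The operator $L$ is skew-adjoint and the coefficients of $\cA(V)$ are symmetric. Hence we also have
\begin{equation}\label{eq:dW}
\frac d{dt}\norm{W_\lambda}_2\leqslant Cg_r\,S^q_\lambda(W)+\norm{E_\lambda}_2 .
\end{equation}

Let $T'\leqslant T$ with $T'<T^\star$. All time norms below are taken on $[0,T']$. We make the bootstrap assumption
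\begin{equation}\label{eq:boot}
\norm W_{L^\infty H^\sigma}+\norm W_{L^{q_0}W^{1,r_0}}\leqslant K\delta_1 .
\end{equation}
We will choose $K\geqslant2$ large, and then $\eta$ so small that $K^2\eta\ll1$. No other constant depends on $K$, $\eta$ or $r$. By interpolation,
\begin{equation}\label{eq:interp}
\norm W_{L^4L^4}\lesssim K\delta_1,\qquad\norm{W_\mu}_q\lesssim\norm{W_\mu}_2^{1-4/r}\norm W_4^{4/r}.
\end{equation}

\medskip\noindent\textbf{Step 1. Dispersion.}
By \eqref{eq:boot} and \eqref{eq:interp}, we have $\norm{W_\mu}_{L^{r_0}L^{q_0}}\lesssim K\delta_1\mu^{-\sigma_1}$. Hence $\norm{S_\lambda^{q_0}(W)}_{L^{r_0}}\lesssim K\delta_1\lambda^{-\sigma_1}$. Since $\frac1{r_0'}=\frac1{q_0}+\frac12$, we also have
\[
\norm V_{L^{r_0'}L^{r_0}}+\norm{g_{r_0}}_{L^{r_0'}}\lesssim\eta+K\delta_1\sqrt T\lesssim K\eta .
\]
Then \eqref{eq:W}, \eqref{eq:R} and H\"older's inequality give
\[
\norm{\partial_tW_\lambda+LW_\lambda}_{L^1L^2}\lesssim K^2\eta\,\delta_1\lambda^{1-\sigma_1}+\delta_1\lambda^{-s}\lesssim\delta_1\lambda^{1-\sigma_1}.
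\]
We apply \eqref{eq:split} with $N=\lambda$ to the estimates \eqref{eq:str1} and \eqref{eq:str2} for $p=2$. The resulting power of $\lambda$ is at most $\frac52+\frac12-\sigma_1<0$. Summing over $\lambda$, we find
\begin{equation}\label{eq:step1}
\norm W_{L^{q_0}W^{1,r_0}}+\sup_{4\leqslant r<\infty}r^{-1/2}\norm{\nabla W}_{L^qL^r}\lesssim\norm W_{L^\infty H^\sigma}+\delta_1 .
\end{equation}
In particular, $\norm{g_r}_{L^{r'}}\lesssim K\eta\sqrt r$.

\medskip\noindent\textbf{Step 2. Energy estimate with a small loss of regularity.}
Let $y(t)=\norm{W(t)}_4/\delta_1$, so that $\norm{y^{4/r}}_{L^r}\lesssim K$ by \eqref{eq:interp}. Define
\[
G(t)=\sum_{r\in\{8,16,32,\dots\}}\frac1r\,g_r(t)\,y(t)^{4/r}.
\]
By H\"older's inequality and Step 1,
\[
\int_0^{T'}G\,dt\lesssim K^2\eta\sum_rr^{-1/2}\lesssim K^2\eta .
\]
For a constant $\Gamma$ to be chosen, set
\[
\Theta(t)=\Gamma\int_0^tG,\qquad m_j(t)=\delta_1\,2^{-js+(j+8)\Theta(t)}\quad(j\geqslant0).
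\]
If $\Gamma K^2\eta$ is small, then $\Theta\leqslant\min\{1,(s-\sigma)/2\}$, and so $2^{-s}\leqslant m_{j+1}/m_j\leqslant2^{1-s}$. Let $Z\geqslant1$ be the least number such that $\norm{W_{2^j}(t)}_2\leqslant Zm_j(t)$ for all $j\geqslant0$ and $t\leqslant T'$. It is finite because $W\in C([0,T'];H^s)$.

For $\lambda=2^j$, let $r$ be the power of two with $j+8\leqslant r<2(j+8)$. Then $(\delta_1/m_j)^{4/r}\leqslant2^{4s}$. By \eqref{eq:interp}, the bounds on $m_{j+1}/m_j$ and the condition $n>s$,
\[
S_\lambda^q(W)\lesssim Z(\delta_1y)^{4/r}\sum_{i\geqslant0}\min\{1,2^{n(i-j)}\}\,m_i^{1-4/r}\lesssim Z(\delta_1y)^{4/r}m_j^{1-4/r}\lesssim Zy^{4/r}m_j .
\]
Since $g_ry^{4/r}\leqslant rG\leqslant2(j+8)G$, inequality \eqref{eq:dW} becomes
\[
\frac d{dt}\norm{W_\lambda}_2\leqslant\frac{C_1Z}\Gamma\,\frac{dm_j}{dt}+\norm{E_\lambda}_2,
\]
where $C_1$ does not depend on $\Gamma$. Take $\Gamma=2C_1$ and integrate, using \eqref{eq:hyp1}. We get $\norm{W_\lambda(t)}_2\leqslant(C+Z/2)m_j(t)$, whence $Z\lesssim1$. As $\Theta\leqslant(s-\sigma)/2$, it follows that $\norm W_{L^\infty H^\sigma}\lesssim\delta_1$.

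\medskip\noindent\textbf{Step 3. Conclusion.}
By Step 2 and \eqref{eq:step1}, the left-hand side of \eqref{eq:boot} is at most $C_2\delta_1$, with $C_2\geqslant1$ independent of $K$. We take $K=2C_2$ and then $\eta$ small. By continuity, \eqref{eq:boot} holds for every admissible $T'$. So $V$ stays bounded in $H^\sigma\subset W^{1,\infty}$, and $T^\star>T$. \qed

\subsection{The lower bound in Theorem \ref{th:main}}
Let $\norm{V_0}_X\leqslant\delta$. If $X=H^s$, we apply Proposition \ref{pr:main} with $\bV=0$ and $T=\eta^2\delta^{-2}$.

If $X=W^{k,p}$, we take $s=4$, $\sigma=7/2$, $n=5$ and $\bV=e^{-tL}V_0$. Let $T=(c/\delta)^{p'}$, with $c$ small, and let $\delta\leqslant c$. Since $6+3/p<9$, we can sum the estimates of Theorem \ref{th:str} over $\lambda$. For $\frac1q+\frac1r=\frac1{p'}$ and $\tau\geqslant1$, this gives
\[
\norm{\nabla\bV}_{L^q([\tau,2\tau];W^{5,r})}\leqslant C\sqrt r\,\delta\tau^{\frac2{p'}-1},\qquad\norm\bV_{L^q([\tau,2\tau];W^{5,r})}\leqslant C_r\delta\tau^{\frac2{p'}-1}.
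\]
On $[0,1]$, Bernstein's inequality and the conservation of the $L^2$ norm give $\norm\bV_{W^{6,r}}\lesssim\delta$. We use H\"older's inequality in time and sum over dyadic $\tau\leqslant T$. Since $p'<4$, we obtain
\[
\norm\bV_{L^{r_0'}_TL^{r_0}}+r^{-1/2}\norm{\nabla\bV}_{L^{r'}_TW^{5,r}}\lesssim\delta T^{\frac1{p'}}=c,\qquad\norm\bV_{L^2_TW^{5,4}}\lesssim\delta T^{\frac1{p'}-\frac14}=cT^{-\frac14}.
\]
Consequently $\norm E_{L^1_TH^4}\lesssim\norm\bV_{L^2_TW^{5,4}}^2\lesssim c^2T^{-1/2}$. For small $c$, both \eqref{eq:hyp1} and \eqref{eq:hyp2} hold, and so $T^\star>T$. \qed

\subsection{Rough data: proof of Theorem \ref{th:rough}(1)}
Since $\alpha_-$ is continuous, we may assume that $s<3$. Let $\norm{V_0}_{H^s}\leqslant\delta$ and set
\[
T=\delta^{-1-\alpha},\qquad a=\delta\sqrt T,\qquad s_1=s-\frac52=\frac{1-3\nu}2,\qquad\kappa=\frac{2\nu}{1-\nu}\in(0,1).
\]
The condition $\alpha<\alpha_-(s)$ ensures that $a$ and $a^{2+m}T^\nu$ are positive powers of $\delta$. We write $x\lessapprox y$ if $x\leqslant C_\vartheta T^\vartheta y$ for every $\vartheta>0$.

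Let $T'\leqslant T$ with $T'<T^\star$, and assume that $\norm V_{L^1W^{1,\infty}}\leqslant1$ on $[0,T']$. By continuity, it suffices to deduce that
\begin{equation}\label{eq:goal}
\norm V_{L^1W^{1,\infty}}\lessapprox a+(a^{2+m}T^\nu)^{1/2}.
\end{equation}
Let $B_\lambda=\lambda\norm{V_\lambda}_{L^1L^\infty}\lesssim1$. By \eqref{eq:energy} we have $\norm{V_\lambda}_2\lesssim\delta\lambda^{-s}$, so $B_\lambda\lesssim a\sqrt T\lambda^{-s_1}$. The frequencies $\lambda>T^{1/(2s_1)}$ therefore contribute $O(a)$ to $\sum B_\lambda$. We now consider only the other frequencies, whose number is $O(\log T)$.

\medskip\noindent\textbf{Step 1. A H\"older bound.}
Apply Theorem \ref{th:str} with $p=2$ and $r$ large, together with the inequalities of Bernstein and H\"older. For $f$ localized at frequency $\lambda$, we get
\[
\norm{e^{-tL}f}_{L^2_TL^\infty}\lessapprox\lambda^{3/2}\norm f_2,\qquad\norm{e^{-tL}\Pi_{\pm\Sigma}f}_{L^2_TL^\infty}\lessapprox\lambda\norm f_2\quad(\lambda\geqslant8).
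\]
By \eqref{eq:W} and \eqref{eq:R} with $\bV=0$ and $r=\infty$,
\[
\norm{\partial_tV_\lambda+LV_\lambda}_{L^1L^2}\lesssim\big(1+\lambda\norm V_{L^1L^\infty}\big)\delta\lambda^{-s}.
\]
We use \eqref{eq:split} three times, each followed by the Cauchy--Schwarz inequality in time. With $N=\lambda$, it gives
\begin{equation}\label{eq:acoustic}
\lambda\norm{\Pi_{\pm\Sigma}V_\lambda}_{L^1L^\infty}\lessapprox a\lambda^{-s_1}\qquad(\lambda\geqslant8).
\end{equation}
With $N=1$, it gives $\norm{V_\lambda}_{L^1L^\infty}\lessapprox a\lambda^{-s_1}$, and hence $\norm V_{L^1L^\infty}\lessapprox a$. With $N=1+a\lambda$, it then gives
\[
B_\lambda\lessapprox a\lambda^{-s_1}(1+a\lambda)^{1/2}\leqslant a+(a\lambda^\nu)^{3/2}.
\]
Recall that $B_\lambda\lesssim1$, $m\leqslant1-\nu$ and $m\nu\leqslant1-3\nu=(1-\kappa)(1-\nu)$. We conclude that
\[
B_\lambda\lessapprox\min\{1,a\lambda^\nu\}\leqslant a^{\frac m{1-\nu}}\lambda^{1-\kappa},\qquad\text{so that}\qquad\norm v_{L^1C^\kappa}\lessapprox a^{\frac m{1-\nu}}.
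\]

\medskip\noindent\textbf{Step 2. The inertial waves.}
Let $\lambda\geqslant8$ and $Q=\Pi_{\pm\Omega}P_\lambda$. Then
\[
\big(\partial_t\pm i\Omega(D)+v\cdot\nabla\big)QV=[v\cdot\nabla,Q]V+\bg[\theta,Q]L_0V-\bg\,\theta\,QL_0V .
\]
The last term loses no derivative, because $QL_0=\pm i\Omega(D)Q-QJ$ and $|\Omega|\leqslant1$. By Lemma \ref{le:decay} and \eqref{eq:bil1} with $r=\infty$, the right-hand side is thus $O(\delta\lambda^{-s})$ in $L^1L^2$. Since $\frac1{2+\kappa}=\frac{1-\nu}2$, Theorem \ref{th:drift} and Step 1 give
\[
\lambda\norm{QV}_{L^1L^\infty}\lessapprox a\lambda^{-s_1}\big(1+T^{\nu/2}\lambda^{s_1}a^{m/2}\big)\leqslant a+(a^{2+m}T^\nu)^{1/2}.
\]
Together with \eqref{eq:acoustic}, and with $B_\lambda\lessapprox a$ for $\lambda<8$, this proves \eqref{eq:goal}. \qed

\section{Upper bounds}\label{se:upper}

\subsection{The upper bound in Theorem \ref{th:main}}\label{se:plane}
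A vertical plane wave $\bV=w(t,x_3)(e_3,1)$ solves \eqref{eq:V} if and only if
\[
\partial_tw+\big(1+(1+\bg)w\big)\partial_3w=0 .
\]
Fix $\varphi\in C_c^\infty((-1,1))$ with $|\varphi|\leqslant1$, $\varphi(0)=0$ and $\min\varphi'=\varphi'(0)=-1$. For $T\geqslant1$, take $w(0)=\varphi/((1+\bg)T)$. By the method of characteristics, $w$ is smooth for $t<T$, and
\[
\partial_3w(t,t)=-\frac1{(1+\bg)(T-t)},\qquad|w|+|1+\bg w|\leqslant c_0:=1+\frac1T .
\]
Let $B_t=B(Te_3,T+2-c_0t)$. This ball contains $te_3$ for $0\leqslant t\leqslant T$. If $x\in B_0$ and $|x_3|\leqslant1$, then
\[
|x_h|^2\leqslant(T+2)^2-(T-1)^2\leqslant9T .
\]
Hence the datum
\[
V_0(x)=\frac{\varphi(x_3)}{(1+\bg)T}\,\chi\Big(\frac{x_h}{3\sqrt T}\Big)(e_3,1)\in C_c^\infty(\R^3)
\]
agrees with $\bV(0)$ on $B_0$. By Lemma \ref{le:cone}, $V=\bV$ on $B_t$ for $t<\min\{T,T^\star\}$. Therefore $T^\star\leqslant T$.

On the other hand, $\norm{V_0}_{W^{k,p}}\leqslant C_kT^{-1+1/p}=C_kT^{-1/p'}$ for every $k$ and every $1<p\leqslant2$. The same bound holds in $Y_{s,s_0,p}$. Choosing $T=(C_k/\delta)^{p'}$, with $k\geqslant s$ if $X=H^s$, completes the proof of Theorem \ref{th:main}. \qed

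\subsection{Proof of Theorem \ref{th:blowup}}
We use an exponential test function, as in \cite{JZ,LS}. Ours has a vertical gradient, so it does not see the Coriolis force. Let $\supp V_0\subset B(0,R)$; then $\supp V(t)\subset B(0,R+t)$. For small $\eps$, the quantity $1+\bg\theta$ is positive initially, and it stays positive along particle paths. The density $\varrho=(1+\bg\theta)^{1/\bg}$ satisfies
\[
\partial_t\varrho+\dive(\varrho v)=0,\qquad\partial_t(\varrho v_3)+\dive(\varrho v_3v)+\partial_3(\varrho^\gamma/\gamma)=0 .
\]
Let $k_1=\bg k$ and $\Phi(\varrho)=(\varrho^\gamma-1)/\gamma-(\varrho-1)\geqslant0$, and define
\[
F(t)=\int e^{k_1(x_3-t)}(\varrho-1+\varrho v_3)\,dx .
\]
The assumption gives $F(0)\geqslant c\eps$ for small $\eps$. Integration by parts gives
\begin{equation}\label{eq:F}
F'(t)=k_1\int e^{k_1(x_3-t)}\big(\varrho v_3^2+\Phi(\varrho)\big)dx .
\end{equation}
The energy $\int\big(\frac12\varrho|v|^2+\frac{\Phi(\varrho)}{\gamma-1}\big)dx$ is conserved, and the weight is at most $e^{k_1R}$ on the support. Hence $0<F(t)\leqslant C(1+t)$.

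Let $0\leqslant y\leqslant1$ and $z=y+y^2/4$. We have $\varrho v_3^2\geqslant y\varrho v_3-\varrho y^2/4$. Also $\Phi(\varrho)\geqslant z(\varrho-1)-Cz^2$, because
\[
\sup_{\varrho>0}\big(z(\varrho-1)-\Phi(\varrho)\big)=\frac{(1+z)^{\gamma'}-1}{\gamma'}-z .
\]
Adding these inequalities gives $\varrho v_3^2+\Phi(\varrho)\geqslant y(\varrho-1+\varrho v_3)-Cy^2$.

The section of $B(0,R+t)$ at height $R+t-\zeta$ has area at most $2\pi(R+t)\zeta$. Hence the integral of the weight over this ball is at most $C(1+t)$, and \eqref{eq:F} yields
\[
F'\geqslant k_1\big(yF-C_1y^2(1+t)\big).
\]
Enlarging $C_1$, we may take $y=F/(2C_1(1+t))\leqslant1$. Then $F'\geqslant k_1F^2/(4C_1(1+t))$. Integrating, we get $\log(1+T^\star)\leqslant4C_1/(k_1F(0))\leqslant C/\eps$. \qed

\subsection{Trapped inertial waves: proof of Theorem \ref{th:rough}(2)}
For $s=3$ the statement follows from Section \ref{se:plane}, so let $s<3$. We construct a weak vertical jet that traps a thin wave and stops it from dispersing. The expansion is in the spirit of the theory of near-inertial oscillations \cite{YBJ}.

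\medskip\noindent\textbf{Step 1. The profile.}
Fix a small $\vartheta>0$ and an integer $N\geqslant\max\{10,1/\vartheta\}$. The operator $-\Delta+|y|$ on $L^2(\R^2)$ has compact resolvent and commutes with rotations. So it has an eigenfunction $f$ with angular momentum $N$; let $\mu$ be the eigenvalue. The radial equation shows that $f(y)=(y_1+iy_2)^Ng(|y|)$, where $g$ is entire and decays exponentially at $+\infty$ with all its derivatives. For a nonzero $\varphi\in C_c^\infty((1,2))$, let
\[
G(x_h,z)=\int\varphi(k)f(kx_h)e^{ikz}\,dk .
\]
Then
\begin{equation}\label{eq:G}
-\Delta_hG+i|x_h|\partial_z^3G+\mu\,\partial_z^2G=0 .
\end{equation}
The functions $\nabla_h^l\partial_z^jG$, for $0\leqslant l\leqslant9$ and $j\in\mathbb Z$, are continuous and rapidly decreasing. Moreover, $|\partial_z^3G|\lesssim|x_h|^N(1+|z|)^{-1}$.

\medskip\noindent\textbf{Step 2. An approximate solution.}
For large $\lambda$, let
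\[
r_\lambda(x_h)=|x_h|\,\chi(\lambda^{-\vartheta}x_h)\big(1-\chi(\lambda^\vartheta x_h)\big),\qquad w=-\tfrac12\lambda^{-3}r_\lambda,\qquad\omega_0=1-\tfrac12\mu\lambda^{-2}.
\]
We have $|\nabla r_\lambda|\lesssim1$ and $\norm{r_\lambda}_{H^3(\R^2)}\lesssim\lambda^{2\vartheta}$. The jet $(we_3,0)$ is a steady solution of \eqref{eq:V}. The linearized operator at this jet acts on $\Psi=(v',\theta')$ by
\[
\mathcal L\Psi=\partial_t\Psi+L\Psi+w\,\partial_3\Psi+(v'\cdot\nabla w)(e_3,0).
\]
Let $\ee=(1,-i,0)/\sqrt2$, $\partial=\ee\cdot\nabla$ and $\overline\partial=\overline\ee\cdot\nabla$. Then $e_3\wedge\ee=i\ee$, $\nabla_h=\ee\,\overline\partial+\overline\ee\,\partial$ and $2\partial\overline\partial=\Delta_h$. With $G$ and its derivatives evaluated at $(x_h,z)=(x_h,\lambda x_3)$, define
\begin{align*}
e^{i\omega_0t}v'&=\partial_z^2G\,\ee-\tfrac12\lambda^{-2}\partial^2G\,\overline\ee+\Big(-\lambda^{-1}\partial\partial_zG+\lambda^{-3}\partial_z^{-1}\big(\partial G+\tfrac12\overline\partial\partial^2G\big)\Big)e_3,\\
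e^{i\omega_0t}\theta'&=-i\lambda^{-2}\partial G .
\end{align*}
By \eqref{eq:G}, the component of $e^{i\omega_0t}\mathcal L\Psi$ along $\ee$ is
\[
\frac i{2\lambda^2}\big(\mu\,\partial_z^2G+ir_\lambda\partial_z^3G-\Delta_hG\big)=\frac1{2\lambda^2}\big(|x_h|-r_\lambda\big)\partial_z^3G .
\]
It vanishes for $2\lambda^{-\vartheta}\leqslant|x_h|\leqslant\lambda^\vartheta$, so it is $O(\lambda^{-3})$ in $L^2(dx_h\,dz)$ by the choice of $N$. In the other components, the leading terms cancel:
\begin{itemize}
\item along $\overline\ee$, they are $\pm i\lambda^{-2}\partial^2G$;
\item along $e_3$, they are $\pm i\lambda^{-1}\partial\partial_zG$;
\item in the scalar component, they are $\pm\partial\partial_z^2G$, $\pm\lambda^{-2}\partial G$ and $\pm\frac12\lambda^{-2}\overline\partial\partial^2G$.
\end{itemize}
All remaining terms are $O(\lambda^{-3})$ in the same norm. Hence $\norm{\mathcal L\Psi}_2\lesssim\lambda^{-7/2}$. Since $v_3'$ and $\theta'$ are $O(\lambda^{-1})$, we also have $\norm{\cA(\re\Psi)\re\Psi}_2\lesssim\lambda^{-1/2}$.

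For a small constant $\eta>0$, set
\[
T_\lambda=\lambda^{1+2s/3},\qquad a=\frac{\eta\log\lambda}{\lambda T_\lambda},\qquad\bV=(we_3,0)+a\re\Psi .
\]
Note that $a\leqslant\lambda^{-3}$ and $T_\lambda\leqslant\lambda^3$. So $\bV$ solves \eqref{eq:V} with an error $E$, and
\[
\norm{E(t)}_2\lesssim a\lambda^{-7/2},\qquad\int_0^{T_\lambda}\norm{\nabla\bV}_\infty\,dt\lesssim1+\eta\log\lambda .
\]

\medskip\noindent\textbf{Step 3. The exact solution.}
Let $V_0=\chi(x/(3T_\lambda))\bV(0)$. Then
\[
\norm{V_0}_{H^s}\lesssim\lambda^{-3+2\vartheta}T_\lambda^{1/2}+a\lambda^{s-1/2}\lesssim\lambda^{\frac s3-\frac52+2\vartheta}.
\]
Given a small $\delta$, define $\lambda$ by $\delta=\lambda^{\frac s3-\frac52+3\vartheta}$, so that $\norm{V_0}_{H^s}\leqslant\delta$. Since
\[
\frac{1+2s/3}{5/2-s/3}=1+\alpha_+(s),
\]
we have $T_\lambda\leqslant\delta^{-1-\alpha}$ if $\vartheta$ is small enough.

Let $B$ be the integral of $\norm{\nabla V}_\infty$ over $[0,\min\{T_\lambda,T^\star\})$. If $B>\eta\log\lambda$, we are done. Otherwise $T^\star>T_\lambda$. Lemma \ref{le:cone}, with $R=3T_\lambda$ and $c_0=2$, then gives for $t\leqslant T_\lambda$
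\[
\norm{(V-\bV)(t)}_{L^2(B(0,T_\lambda))}\lesssim a\lambda^{-1/2}\,\lambda^{\frac{2s}3-2+C\eta}=o(a\lambda^{-1/2}),
\]
provided that $\eta$ is small. Here we use $s<3$.

Thus, in the variables $(x_h,z)$, the function $|v_h|/a$ tends to $|\partial_z^2G|/\sqrt2$ in $L^2_{\rm loc}$ as $\lambda\to\infty$, uniformly for $t\leqslant T_\lambda$. The limit is nonzero and decays in $z$, so there is $\phi\in C_c^\infty$ with $\int|\partial_z^2G|\,\partial_z\phi\neq0$. Testing $|v_h|$ against $\partial_z\phi$ and integrating by parts gives $\norm{\partial_3v_h(t)}_\infty\gtrsim a\lambda$. Therefore
\[
B\gtrsim a\lambda T_\lambda=\eta\log\lambda\gtrsim|\log\delta|,
\]
and Theorem \ref{th:rough} is proved. \qed

\appendix

\section{Proof of the bilinear estimates}

We prove Lemma \ref{le:bilinear}. The kernel $K$ of $Q$ satisfies $\norm K_1\lesssim1$ and $\norm{|x|K}_1\lesssim\lambda^{-1}$. All multipliers below have uniformly integrable kernels, so the constants do not depend on $r$. We write $f=\sum_\mu f_\mu$ and distinguish three ranges.

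If $\lambda/8\leqslant\mu\leqslant8\lambda$, we use
\[
[a,Q]g(x)=\int K(y)\big(a(x)-a(x-y)\big)g(x-y)\,dy
\]
and $\norm{a-a(\cdot-y)}_r\leqslant|y|\norm{\nabla a}_r$. This gives $\norm{[a,Q]\partial_jf_\mu}_2\lesssim\norm{\nabla a}_r\norm{f_\mu}_q$.

If $\mu\geqslant16\lambda$, then $[a,Q]\partial_jf_\mu=-Q(a\,\partial_jf_\mu)$, and $a$ can be replaced by $(1-\chi(8D/\mu))a$. The $L^r$ norm of this function is $\lesssim\mu^{-1}\norm{\nabla a}_r$, so the same bound holds. In both ranges, H\"older's inequality also gives $\norm{Q(f_\mu\partial_ja)}_2\lesssim\norm{\nabla a}_r\norm{f_\mu}_q$.

It remains to treat $f^\flat=\sum_{\mu\leqslant\lambda/16}f_\mu$. Let $\widetilde a=\sum_{\lambda/4\leqslant\mu\leqslant4\lambda}a_\mu$. Comparing spectra, we find
\[
[a,Q]\partial_jf^\flat=-Q(\widetilde a\,\partial_jf^\flat),\qquad Q(f^\flat\partial_ja)=Q(f^\flat\partial_j\widetilde a).
\]
The first expression is bounded in $L^2$ by $C\norm{\widetilde a}_q\norm{\nabla f}_r$, which proves \eqref{eq:bil1}. Both expressions are bounded by
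\[
C\lambda\norm{\widetilde a}_r\sum_{\mu\leqslant\lambda/16}\norm{f_\mu}_q\lesssim\lambda^{-n}\norm{\nabla a}_{W^{n,r}}\sum_{\mu\leqslant\lambda/16}\norm{f_\mu}_q,
\]
which proves \eqref{eq:bil2}. \qed

\end{document}
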